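\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ex}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Bottleneck transport in dimension three]{On bottleneck transport of critically correlated random measures in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_T$ be the empirical measure, up to time $T$, of the Cauchy process on the torus $\TT^3$. Dimension three is critical for this process, and the $2$-Wasserstein distance from $\mu_T$ to Lebesgue measure is known to have order $\sqrt{\log T/T}$. We prove that the $\infty$-Wasserstein distance has the larger order
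\[
\sqrt{\log T\,\log\log T/T}.
\]
This is a three-dimensional counterpart of the Leighton--Shor matching theorem. It rests on a sharp estimate for the largest ratio between the integral of a critical Gaussian field over a set and the perimeter of that set.

The result applies to all subordinate Brownian motions of order one, and to independent random line segments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For probability measures $\mu,\nu$ on a compact metric space and $1\le p\le\infty$, the Wasserstein distance is
\[
W_p(\mu,\nu)=\inf_\pi\|d(x,y)\|_{L^p(\pi)},
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. The bottleneck distance $W_\infty$ records the longest trip that some mass is forced to make.

Let $\mu_N$ be the empirical measure of $N$ independent uniform points in $[0,1]^d$, and let $m$ be Lebesgue measure. The critical dimension is $d=2$. There Ajtai, Koml\'os and Tusn\'ady \cite{AKT} showed that $W_1(\mu_N,m)$ has order $\sqrt{\log N/N}$. In 1989, Leighton and Shor \cite{LS} found that the bottleneck distance is larger.

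\begin{proposition}
Let $d=2$. With probability tending to one, $W_\infty(\mu_N,m)$ lies between two constant multiples of $(\log N)^{3/4}N^{-1/2}$.
\end{proposition}

For $d\ge3$ the order is $(\log N/N)^{1/d}$, the radius of the largest empty ball \cite{SY}. The planar exponent $3/4$ has a different origin. By Hall's theorem, $W_\infty$ is governed by the largest ratio between the surplus of mass in a set and the perimeter of the set. Talagrand \cite{Tal} estimates this ratio by parametrizing boundary curves and chaining on an ellipsoid. The same ratio appears in the work of Ding and Wirth \cite{DW} on the random field Ising model. Its finer asymptotics, and its relation to matching, were studied recently by Cheng, Otto, Palmieri and Wachtel \cite{COP,COPW}.

\subsection{Critically correlated measures}
Correlations raise the critical dimension. Let $X$ be the process on $\TT^d$ generated by $-(-\Delta)^\alpha$, $0<\alpha\le1$, and let $\mu_T=T^{-1}\int_0^T\delta_{X_t}\,dt$. The critical relation is $d=2(1+\alpha)$. It holds for Brownian motion on $\TT^4$ and for exactly one jump process, the Cauchy process on $\TT^3$. Wang and Wu \cite[Corollary 1.3]{WW} proved the following analogue of the Ajtai--Koml\'os--Tusn\'ady theorem.

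\begin{proposition}
If $d=3$ and $\alpha=1/2$, then for $T\ge2$,
\[
c\,\frac{\log T}{T}\le\EE\, W_1(\mu_T,m)^2\le\EE\, W_2(\mu_T,m)^2\le C\,\frac{\log T}{T}.
\]
\end{proposition}

Other finite values of $p$ are studied in \cite{HMT,LW,SW}. These works linearize the transport problem to a Poisson equation. Huesmann, Mattesini and Trevisan \cite{HMT}, writing about fractional Brownian motion, list $p=\infty$ as an open question to which this method does not seem to apply.

We answer the question for the critical jump process. To our knowledge the order of $W_\infty$ was not known in this case. The Poisson equation gives the upper bound $\log T/\sqrt T$, and $W_1$ gives the lower bound $\sqrt{\log T/T}$. The true order turns out to be neither of these, nor the planar one. It is
\[
a_T=\sqrt{\frac{\log T\,\log\log T}{T}}.
\]

We work under general assumptions. For a continuous function $f$ on $\TT^3$ and $z\in\TT^3$, put
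\[
\|f\|_H^2=\sum_{k\ne0}|k|^{-1}|\hat f(k)|^2,\qquad
\|f\|_{*,z}=\int_0^\infty\sup_{d(x,z)\ge s}|f(x)|\,ds ,
\]
where an empty supremum is zero. Let $\mu$ be a random probability measure on $\TT^3$, let $T$ be large, and set $\xi=\sqrt T(\mu-m)$. Assume that the following hold for some constant $C_0\ge1$.

\begin{itemize}
\item[(H-1).] For every $z$ and every real continuous $f$ with $\|f\|_{*,z}\le\sqrt T/C_0$,
\[
\EE\exp\langle\xi,f\rangle\le\exp\big(C_0\|f\|_H^2\big).
\]
\item[(H-2).] Conditionally on some $\sigma$-field, and outside an event of that field of probability at most $C_0/T$, we have $T\mu=\nu_0+\nu_1+\dots+\nu_I$. Here $T/C_0\le I\le T$, and the $\nu_i$ are independent nonnegative random measures. For $i\ge1$, $\nu_i$ has mass at most $2$, its law is translation invariant, and
\[
\EE|\hat\nu_i(k)|^2\ge (C_0|k|)^{-1},\qquad k\ne0 .
\]
\end{itemize}

Our main result is the following.

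\begin{theorem}\label{main}
Let $A\ge1$, and let $T$ be large in terms of $A$ and $C_0$.

{\rm(i)} Under {\rm(H-1)}, $\PP\big(W_\infty(\mu,m)>C_Aa_T\big)\le T^{-A}$.

{\rm(ii)} Under {\rm(H-2)}, $\PP\big(W_\infty(\mu,m)\le c\,a_T\big)\le T^{-1/20}$.

\noindent Here $c>0$ depends only on $C_0$, and $C_A$ only on $A$ and $C_0$.
\end{theorem}

\begin{corollary}\label{cor}
In each of the following cases, $c\,a_T\le W_\infty(\mu_T,m)\le Ca_T$ with probability tending to one, and $\EE\,W_\infty(\mu_T,m)\asymp a_T$.

{\rm(a)} $\mu_T$ is the empirical measure of the Cauchy process on $\TT^3$, with any starting point. More generally, the generator may be $-\Theta(-\Delta)$, where $\Theta$ is a Bernstein function with $\Theta(0)=0$ and $\Theta(\lambda)\asymp\lambda^{1/2}$ for $\lambda\ge1$.

{\rm(b)} $T$ is an integer, and $\mu_T$ is the normalized length measure on $T$ independent unit segments in $\TT^3$ with uniform positions and directions.
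\end{corollary}

We do not identify a limiting constant, and Brownian motion on $\TT^4$ is not treated here.

Behind Theorem \ref{main} is an isoperimetric problem for a Gaussian field with correlations of order $|x|^{-2}$. Let
\[
Z_R(x)=\sum_{0<|k|_\infty\le R}g_k|k|^{-1/2}e^{2\pi ik\cdot x},\qquad x\in\TT^3,
\]
where the $g_k$ are complex Gaussians with $\EE|g_k|^2=1$, independent apart from the relations $g_{-k}=\overline{g_k}$.

\begin{theorem}\label{gauss}
As $R\to\infty$,
\[
\EE\sup_{E}\frac{1}{\operatorname{Per}(E)}\int_EZ_R\,dm\ \asymp\ \sqrt{\log R\,\log\log R},
\]
where $E\subset\TT^3$ runs over the sets of finite positive perimeter.
\end{theorem}

The upper bounds in both theorems come from one estimate. Fix a radial function $\varphi\in C_c^\infty(B(0,8))$ with $\varphi\ge0$ and $\int\varphi=1$, which is positive on the closure of $B(0,6)$. Put $\varphi_r=r^{-3}\varphi(\cdot/r)$.

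\begin{theorem}\label{key}
Let $\xi$ be a random signed measure on $\TT^3$ with $\xi(\TT^3)=0$ that satisfies {\rm(H-1)}. Let $A\ge1$, let $T$ be large, and put $a=a_T$. Outside an event of probability $T^{-A}$, the bound $|\xi|(\TT^3)\le2\sqrt T$ implies that $\|\xi*\varphi_a\|_\infty\le\frac12\sqrt T$ and
\[
|\langle\xi*\varphi_a,f\rangle|\le C_A\sqrt{\log T\,\log\log T}\;\|\nabla f\|_1\qquad\text{for all }f\in C^\infty(\TT^3).
\]
\end{theorem}

The planar proof is not available, because surfaces of bounded area have no useful parametrization. We instead group the scales into blocks of length about $\log\log T$, and control each block by De Giorgi's tilt excess. Summed over all blocks, the excess telescopes and is at most a multiple of the perimeter. Within a block, a set of small excess is close to a graph. Gaussian comparison then reduces the problem to a linear one in two dimensions.

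The graph approximation is a simple form of a standard tool in the regularity theory of minimal surfaces; see \cite{Mag}. The lower bound deforms a surface scale by scale, in the manner of the planar constructions of \cite{AKT,LS}. Its new feature is that each deformation gains from a whole range of normal frequencies, and this produces the iterated logarithm.

Section \ref{s2} collects standard tools. Section \ref{s3} contains the Gaussian lower bound, and Section \ref{s4} the estimate for a single block. We prove Theorem \ref{key} in Section \ref{s5}, and Theorems \ref{main} and \ref{gauss} in Section \ref{s6}. Corollary \ref{cor} is obtained in Section \ref{s7}.

\subsection{Notations}
We take $\TT^3=\RR^3/\ZZ^3$ and write $x=(x',x_3)$ and $\mathrm e(t)=e^{2\pi it}$. Kernels on $\RR^3$ act on $\TT^3$ by periodization. The symbol $\lesssim$ hides constants that depend only on $\varphi$, $C_0$ and, in upper bounds, $A$. Throughout,
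\[
n=\log T,\qquad L=\text{the power of two in }[n^2,2n^2),\qquad b=\log L,\qquad\delta=b/n,\qquad\Lambda=\sqrt{nb}.
\]
Thus $\Lambda\asymp\sqrt T\,a_T$.

\section{Preliminaries}\label{s2}

\subsection{Suprema of random processes}
We use the following classical facts about centered Gaussian processes; see \cite{Tal,LT}.

\begin{itemize}
\item[(G1)] If all variances are at most $\sigma^2$, the supremum $S$ satisfies $\PP(|S-\EE S|>t)\le2e^{-t^2/2\sigma^2}$. Hence, for $N$ such suprema,
\[
\EE\max_i(S_i)_+\le\max_i(\EE S_i)_++C\sigma\sqrt{\log(1+N)} .
\]
\item[(G2)] Let $F$ be a field on a cube of side at most $N$ in $\RR^2$ or $\RR^3$, where $N\ge2$. If $\EE|F(x)|^2\le\sigma^2$ and $\EE|F(x)-F(y)|^2\le\sigma^2N^2|x-y|^2$, then $\EE\sup|F|^2\lesssim\sigma^2\log N$.
\item[(G3)] (Sudakov--Fernique.) If $\EE|X_s-X_t|^2\le\EE|Y_s-Y_t|^2$ for all $s,t$, then $\EE\sup X\le\EE\sup Y$.
\end{itemize}

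The next lemma combines Dirksen's tail bound \cite[Theorem 3.5]{Dir} with Talagrand's majorizing measure theorem \cite{Tal} for $\gamma_2$ and the entropy bound for $\gamma_1$.

\begin{lemma}\label{chain}
Let $(Y_f)_{f\in\mathcal F}$ be a separable process that vanishes at some point of $\mathcal F$. Let $d_1$ be a pseudometric on $\mathcal F$, and let $d_2$ be the canonical distance of a centered Gaussian process $(G_f)_{f\in\mathcal F}$. Suppose that
\[
\PP\big(|Y_f-Y_g|>\sqrt\tau\,d_2(f,g)+\tau d_1(f,g)\big)\le2e^{-\tau},\qquad\tau\ge0 .
\]
Then for $\tau\ge1$, with probability at least $1-e^{-\tau}$,
\[
\sup_f|Y_f|\lesssim\EE\sup_fG_f+\sqrt\tau\operatorname{diam}_{d_2}\mathcal F+\int_0^\infty\log N(\mathcal F,d_1,\varepsilon)\,d\varepsilon+\tau\operatorname{diam}_{d_1}\mathcal F ,
\]
where $N(\mathcal F,d_1,\varepsilon)$ is the covering number.
\end{lemma}

By Chernoff's method, (H-1) gives
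\begin{equation}\label{bern}
\PP\Big(|\langle\xi,f\rangle|>C\big(\sqrt\tau\,\|f\|_H+\tau T^{-1/2}\|f\|_{*,z}\big)\Big)\le2e^{-\tau},\qquad\tau\ge0 .
\end{equation}

\subsection{Norms and kernels}
The Sobolev inequalities on $\TT^3$ give, for $g$ of mean zero,
\begin{equation}\label{sob}
\|g\|_3^2\lesssim\sum_k|k||\hat g(k)|^2,\qquad\|g\|_H\lesssim\|g\|_{3/2}\lesssim\|\nabla g\|_1 .
\end{equation}
On $\RR^3$, put $\|f\|_{\dot H}^2=\int|k|^{-1}|\hat f(k)|^2dk$. This norm is invariant under rotations and under $f\mapsto r^{-2}f(\cdot/r)$. Multiplication by a smooth cutoff maps $H^{1/2}(\TT^3)$ into $H^{1/2}(\RR^3)$. By duality,
\begin{equation}\label{transfer}
\|f\|_H\lesssim\|f\|_{\dot H}\qquad\text{if $f$ is supported in a ball of radius }1/8 .
\end{equation}

For $0<r\le s$, let
\[
\kappa_{r,s}=\varphi_r-\varphi_r*\varphi_s,\qquad K_{r,s}=\nabla\Delta^{-1}\kappa_{r,s}.
\]
Then $\dv K_{r,s}=\kappa_{r,s}$. Since $\kappa_{r,s}$ is radial with integral zero, Newton's theorem shows that $K_{r,s}$ vanishes for $|x|\ge16s$ and that
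\begin{equation}\label{Kpoint}
|K_{r,s}(x)|\lesssim(r+|x|)^{-2}.
\end{equation}
Convolving the derivatives of $\kappa_{r,s}$ with $|x|^{-2}$ gives $\|\nabla^iK_{r,s}\|_\infty\lesssim r^{-2-i}$ for $i\le4$. Finally,
\begin{equation}\label{Kfour}
2\pi|k||\hat K_{r,s}(k)|=|\hat\kappa_{r,s}(k)|\lesssim\frac{\min(1,s^2|k|^2)}{(1+r|k|)^{3}},\qquad\text{so}\qquad\|K_{r,s}\|_{\dot H}^2\lesssim1+\log\frac sr .
\end{equation}

\subsection{A criterion for bottleneck transport}
The following is the usual Hall-type argument.

\begin{lemma}\label{hall}
Let $\rho\ge1/2$ be a bounded probability density on $\TT^3$, and let $w>0$. If $|\int(\rho-1)f\,dm|\le w\|\nabla f\|_1$ for all smooth $f$, then $W_\infty(\rho m,m)\le2w$.
\end{lemma}

\begin{proof}
The hypothesis extends to Lipschitz $f$ by mollification. Let $F$ be closed and nonempty, let $F'=\{d(\cdot,F)\le2w\}$, and let $f=(1-d(\cdot,F)/2w)_+$. Then $w\|\nabla f\|_1\le\frac12m(F'\setminus F)$. Hence
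\[
\int_{F'}\rho=\int f\rho+\int_{F'\setminus F}(1-f)\rho\ \ge\ \int f-\tfrac12m(F'\setminus F)+\tfrac12\int_{F'\setminus F}(1-f)\ \ge\ m(F).
\]
Strassen's theorem \cite{Str} now gives a coupling supported on $\{d(x,y)\le2w\}$.
\end{proof}

\section{A lower bound for the Gaussian field}\label{s3}

Let $\mathcal P_R$ be the space of real trigonometric polynomials on $\TT^3$ with frequencies $0<|k|_\infty\le R$. For a signed measure $\eta$, define the seminorm
\[
\Phi_R(\eta)=\sup\{\langle\eta,g\rangle:\ g\in\mathcal P_R,\ \|\nabla g\|_1\le1\}.
\]
By \eqref{sob}, the fact (G1) applies to $\Phi_R(Z_R)$ with $\sigma\lesssim1$.

\begin{proposition}\label{lower}
For large $R$, we have $\EE\,\Phi_R(Z_R)\gtrsim\sqrt{\log R\,\log\log R}$.
\end{proposition}

\begin{proof}
Put $\lambda=\log R$ and $M=\lfloor\lambda^{1/20}\rfloor$. Let $J$ be the largest integer with $6M^{2J+2}\le R$, so that $J\log M\asymp\lambda$. For $1\le j\le J$, let $N_j=M^{2j+2}$ and
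\begin{align*}
\mathcal A_j&=\{k\in\ZZ^3:\ M^{2j+1}\le|k_3|<N_j,\ |k'|\le3|k_3|\},\\
\mathcal B_j&=\{q\in\ZZ^2:\ M^{2j}\le|q|<M^{2j+1}\}.
\end{align*}
Let $Z^j$ be the part of $Z_R$ with frequencies in $\mathcal A_j$. These fields are independent. We write $\EE_j$ for conditional expectation given $Z^1,\dots,Z^j$.

\smallskip
\noindent{\bf Step 1. A random surface.} Put $\theta=c_1/(\sqrt J\log M)$, with $c_1>0$ small. Starting from $h_0=0$, define real functions on $\TT^2$ by
\[
\eta_j(x')=Z^j(x',h_{j-1}(x')),\qquad
w_j=\theta\sum_{q\in\mathcal B_j}\frac{\hat\eta_j(q)}{|q|^2}\,\mathrm e(q\cdot x'),\qquad h_j=h_{j-1}+w_j .
\]
Given $Z^1,\dots,Z^{j-1}$, both $\eta_j$ and $w_j$ are centered Gaussian fields. For $G\in L^2(\TT^2)$, Parseval's identity for each fixed $k_3$ gives
\begin{equation}\label{cov}
\EE_{j-1}\Big|\int\eta_jG\Big|^2=\sum_{k\in\mathcal A_j}\frac1{|k|}\Big|\int G\,\mathrm e(k_3h_{j-1})\,\mathrm e(k'\cdot x')\,dx'\Big|^2\lesssim\log M\,\|G\|_2^2 .
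\end{equation}
The sets $\mathcal B_j$ are disjoint and $\sum_{\mathcal B_j}|q|^{-2}\asymp\log M$. Therefore $\EE\|\nabla h_j\|_2^2\lesssim\theta^2J(\log M)^2=c_1^2$. We fix $c_1$ so that
\begin{equation}\label{energy}
\EE\|\nabla h_j\|_2^2\le1/2,\qquad 0\le j\le J .
\end{equation}

Suppose that $\|\nabla h_{j-1}\|_2\le1$. By \eqref{energy} this has probability at least $1/2$. For $l\neq0$, the Fourier coefficients $c_p$ of $\mathrm e(lh_{j-1})$ satisfy $\sum|c_p|^2=1$ and $\sum|p|^2|c_p|^2\le l^2$. Hence
\[
\sum_{|p|\le2|l|}|c_p|^2\ge3/4 .
\]
If $q\in\mathcal B_j$, $M^{2j+1}\le|l|<N_j$ and $|p|\le2|l|$, then $(q-p,l)\in\mathcal A_j$. So the identity in \eqref{cov}, with $G=\mathrm e(-q\cdot x')$, gives $\EE_{j-1}|\hat\eta_j(q)|^2\gtrsim\sum_l|l|^{-1}\gtrsim\log M$. It follows that
\begin{equation}\label{gain}
\EE\int w_j\eta_j\,dx'=\theta\sum_{q\in\mathcal B_j}|q|^{-2}\,\EE|\hat\eta_j(q)|^2\gtrsim\theta(\log M)^2 .
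\end{equation}

\smallskip
\noindent{\bf Step 2. The integral under the surface.} Since $\sum_{\mathcal B_j}|q|^{-4}\lesssim M^{-4j}$, the bound \eqref{cov} shows that $w_j(x')$ has conditional variance $\lesssim\theta^2M^{-4j}\log M\lesssim\lambda^{-1}M^{-4j}$. Thus $H_j=h_J-h_{j-1}$ satisfies
\begin{equation}\label{tail}
\big(\EE|H_j(x')|^6\big)^{1/6}\lesssim\lambda^{-1/2}M^2/N_j\qquad\text{for every }x'.
\end{equation}
By Taylor's formula, at each $x'$,
\[
\int_0^{h_J}Z^j(x',t)\,dt=\int_0^{h_{j-1}}Z^j(x',t)\,dt+H_j\eta_j+\tfrac12H_j^2\,\partial_3Z^j(x',h_{j-1})+O\big(|H_j|^3\|\partial_3^2Z^j\|_\infty\big).
\]
The first term on the right has mean zero, since $Z^j$ is independent of $h_{j-1}$. The second has the same mean as $w_j\eta_j$, since $\EE_{i-1}w_i=0$ for $i>j$.

For the last two terms, independence gives $\EE|\partial_3Z^j(x',h_{j-1})|^2\lesssim N_j^4$, and (G2) gives $\EE\|\partial_3^2Z^j\|_\infty^2\lesssim\lambda N_j^6$. By \eqref{tail} and the Cauchy--Schwarz inequality, their means are $O(M^4/\lambda)$ and $O(M^6/\lambda)$.

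Put $Z'=\sum_jZ^j$ and $\mathcal I=\int_{\TT^2}\int_0^{h_J}Z'\,dt\,dx'$. Summing over $j\le J\le\lambda$ and using \eqref{gain}, we get
\begin{equation}\label{EI}
\EE\,\mathcal I\ge c\sqrt J\log M-CM^6\gtrsim\sqrt{\lambda\log\lambda}.
\end{equation}

\smallskip
\noindent{\bf Step 3. A test function.} The function
\[
f(x)=\sum_{l\in\ZZ}\big(1_{\{x_3+l<h_J(x')\}}-1_{\{x_3+l<0\}}\big)
\]
is defined on $\TT^3$. It has total variation at most $2+\|\nabla h_J\|_2$, and $\langle Z',f\rangle=\mathcal I$.

The frequencies of $Z'$ satisfy $|k|_\infty\le R/2$. Convolve $f$ with a de la Vall\'ee Poussin kernel and subtract the mean. This gives an element of $\mathcal P_R$ with the same pairing with $Z'$, and increases the total variation by at most a constant factor. Hence $\mathcal I\lesssim\Phi_R(Z')(2+\|\nabla h_J\|_2)$. By \eqref{energy}, Jensen's inequality and (G1),
\[
\EE\,\mathcal I\lesssim\big(\EE\,\Phi_R(Z')^2\big)^{1/2}\le\big(\EE\,\Phi_R(Z_R)^2\big)^{1/2}\le\EE\,\Phi_R(Z_R)+C .
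\]
With \eqref{EI}, this proves the proposition.
\end{proof}

\section{Some estimates for a single block of scales}\label{s4}

In this section we work on $\RR^3$. Put
\[
Q_s=(-s,s)^3,\qquad\Omega=Q_{2L},\qquad S=(-2L,2L)^2,\qquad\kappa=\kappa_{1/L,1},\qquad K=K_{1/L,1}.
\]
Let $\chi\in C_c^\infty(B(0,L))$ satisfy $|\chi|\le1$ and $|\nabla\chi|\le1$. Let $\Xi$ be the centered linear Gaussian process with $\EE\,\Xi(f)^2=\|f\|_{\dot H}^2$. Then $v(x)=\Xi(K(x-\cdot))$ is a smooth Gaussian vector field. For bounded $u$ on $\Omega$, define
\[
X(u)=\int u\dv(\chi v)\,dx .
\]
For $u\in BV(\Omega)$, define
\[
\NN(u)=\delta|Du|(\Omega)+\big(|Du|-D_3u\big)(\Omega).
\]
Note that $X(u)=-\int\chi v\cdot dDu$ in this case. The goal of the section is the following.

\begin{proposition}\label{local}
Let $\mathcal U=\{u\in C^\infty(\RR^3):\NN(u)\le1\}$. Then
\[
\EE\sup_{u\in\mathcal U}X(u)\lesssim\Lambda,\qquad\sup_{u\in\mathcal U}\EE X(u)^2\lesssim b .
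\]
\end{proposition}

We need three lemmas. In the first two, $E$ is an open set with smooth boundary and inner unit normal $\nu=(\nu',\nu_3)$. Its perimeter and its excess in $\Omega$ are
\[
P=\HH(\partial E\cap\Omega),\qquad\Ex=\int_{\partial E\cap\Omega}(1-\nu_3)\,d\HH .
\]
Thus $\NN(1_E)=\delta P+\Ex$. On almost every vertical line, the jumps of $1_E$ alternate in sign, so their sum is at most $1$. Hence, for bounded Borel $\psi\ge0$ on $S$,
\begin{equation}\label{net}
\int_{\partial E\cap\Omega}\psi(x')\,\nu_3\,d\HH\le\int_S\psi\,dx'.
\end{equation}
In particular, $P\le\Ex+16L^2$. We shall also use $|\nu'|^2\le2(1-\nu_3)$.

\begin{lemma}\label{small}
There is an absolute constant $c_0>0$ such that $P\le c_0L^2$ implies $\HH(\partial E\cap Q_L)\le2\Ex$.
\end{lemma}

\begin{proof}
By scaling, take $L=1$. Put $p(s)=\HH(\partial E\cap Q_s)$. For $1\le r<s\le2$, choose a cutoff $0\le\psi\le1$ which is supported in $Q_s$, equals $1$ on $Q_r$, and has $|\nabla\psi|\lesssim(s-r)^{-1}$. For either $\epsilon\in\{0,1\}$,
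\[
p(r)\le\Ex+\int_{\partial E}\psi\,\nu_3\,d\HH=\Ex-\int(1_E-\epsilon)\,\partial_3\psi\,dx .
\]
The relative isoperimetric inequality in $Q_s$ therefore gives $p(r)\le\Ex+C_1p(s)^{3/2}/(s-r)$.

Suppose that $p(1)>2\Ex$. Then $p(r)\le2C_1p(s)^{3/2}/(s-r)$ for all such $r$ and $s$. If $16C_1\sqrt{c_0}\le1$, induction gives $p(1+2^{-i})\le c_04^{-i}$ for all $i\ge0$. So $p(1)=0$, a contradiction.
\end{proof}

For $h:S\to[-2L,2L]$, let $E[h]=\{x\in\Omega:x_3>h(x')\}$. To the set $E$ we associate the function
\[
h_E(x')=2L-\int_{-2L}^{2L}1_E(x',t)\,dt .
\]

\begin{lemma}\label{graph}
The function $h=h_E$ belongs to $BV(S)$, and
\begin{equation}\label{g1}
|Dh|(S)+\big|D(1_E-1_{E[h]})\big|(\Omega)\lesssim\Ex+\sqrt{P\Ex}.
\end{equation}
Moreover, for every bounded continuous vector field $V$ on $S$,
\begin{equation}\label{g2}
\Big|\int_SV\cdot dDh\Big|\lesssim\sqrt\Ex\,\|V\|_{L^2(S)}+\Ex\,\|V\|_\infty .
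\end{equation}
\end{lemma}

\begin{proof}
The measure $Dh$ is the image of $-\nu'\,\HH|_{\partial E\cap\Omega}$ under the projection $x\mapsto x'$. So the horizontal variation of $1_E$ and $|Dh|(S)$ are both at most $\int|\nu'|\,d\HH\le\sqrt{2P\Ex}$. By the coarea formula, the horizontal variation of $1_{E[h]}$ obeys the same bound.

For the vertical variation, let $j(x')$ be the number of downward jumps of $1_E(x',\cdot)$ in $(-2L,2L)$. If $j(x')=0$, then $1_E$ and $1_{E[h]}$ agree almost everywhere on that line. Otherwise their difference has variation at most $2j+2\le4j$ there. Since $\int_Sj\,dx'=\int(\nu_3)_-\,d\HH\le\Ex$, we obtain \eqref{g1}.

By the Cauchy--Schwarz inequality, the square of the left side of \eqref{g2} is at most $2\Ex\int_{\partial E\cap\Omega}|V(x')|^2d\HH$. Write $1=\nu_3+(1-\nu_3)$ and use \eqref{net}. The last integral is then at most $\|V\|_2^2+\Ex\|V\|_\infty^2$.
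\end{proof}

\begin{lemma}\label{metric}
If $w$ is measurable on $\Omega$ and $|w|\le1$, then
\[
\EE X(w)^2\lesssim\min\Big\{L^3,\ b\int_S\Big(\int_{-2L}^{2L}|w(x',t)|\,dt\Big)^2dx'\Big\}.
\]
\end{lemma}

\begin{proof}
We have $X(w)=\int w\chi\dv v+\int w\nabla\chi\cdot v$. By \eqref{Kfour},
\[
|k|^{-1}\big(|\hat\kappa(k)|^2+|\hat K(k)|^2\big)\lesssim\omega(k_3),\qquad\text{where }\ \omega(t)=(1+|t|)^{-1}(1+|t|/L)^{-2}.
\]
So $\EE X(w)^2$ is at most a constant times the sum of $\int\omega(k_3)|\hat W(k)|^2dk$ over $W=w\chi$ and $W=w\,\partial_i\chi$, $i=1,2,3$. The first bound follows from $\omega\le1$. For the second, apply Plancherel's theorem in $x'$, bound the Fourier transform in $x_3$ by the $L^1$ norm, and use $\int\omega\lesssim b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $u$ be smooth and $E_t=\{u>t\}$. Almost every $E_t$ has smooth boundary, and the coarea formula gives
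\[
X(u)=\int X(1_{E_t})\,dt,\qquad\NN(u)=\int\NN(1_{E_t})\,dt .
\]
It therefore suffices to find a random variable $\Gamma\ge0$ with $\EE\Gamma\lesssim\Lambda$ such that, for all open $E$ with smooth boundary,
\begin{equation}\label{goal}
X(1_E)\le\Gamma\,\NN(1_E),\qquad\big(\EE X(1_E)^2\big)^{1/2}\lesssim\sqrt b\,\NN(1_E).
\end{equation}
By \eqref{Kfour}, $\EE|v(x)|^2\lesssim b$ and $\EE|\dv v(x)|^2\lesssim L^2$. The gradients of these fields have variances bounded by a power of $L$. So (G2) shows that
\[
G=\sup_{Q_L}|v|+L^{-2}\sup|\dv(\chi v)|\qquad\text{satisfies}\qquad\EE G\lesssim b .
\]

\smallskip
\noindent{\bf Case 1. $P\le c_0L^2$ or $\Ex>L^2$.} By Lemma \ref{small} or by \eqref{net}, we have $\HH(\partial E\cap Q_L)\le17\Ex$. Since $X(1_E)=-\int_{\partial E}\chi v\cdot\nu\,d\HH$, it follows that $X(1_E)\le17G\Ex$ and $\EE X(1_E)^2\lesssim b\,\Ex^2$.

\smallskip
\noindent{\bf Case 2. $P>c_0L^2$ and $\Ex\le L^2$.} Here $\NN(1_E)\gtrsim\delta L^2+\Ex$. Since $L\ge n^2$, we have $L^{3/2}\le\delta L^2$. So Lemma \ref{metric} gives the second inequality in \eqref{goal}.

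For the first, let $h=h_E$ and $h^\flat=\exp(L^{-4}\Delta_S)h$, where $\Delta_S$ is the Neumann Laplacian on $S$. Then $|h^\flat|\le2L$. By even reflection, $\|h-h^\flat\|_1\lesssim L^{-2}|Dh|(S)$. Put $X^\flat(E)=X(1_{E[h^\flat]})$. From \eqref{g1} and the definition of $G$,
\begin{equation}\label{flat}
X(1_E)-X^\flat(E)\lesssim G\big(\Ex+\sqrt{P\Ex}\big)\lesssim G\,\delta^{-1/2}\,\NN(1_E).
\end{equation}

We now compare $X^\flat$ with a process that is linear in $h$. Let $(e_k)_{k\in\mathbb N_0^2}$ be the orthonormal cosine basis of $L^2(S)$, with eigenvalues $\lambda_k=(\pi|k|/4L)^2$. Let $\gamma_k$ be independent standard real Gaussians, and put
\[
Y(E)=\sqrt b\sum_k\gamma_k\langle h_E^\flat,e_k\rangle .
\]
By Lemma \ref{metric}, for any two sets $E$ and $F$,
\begin{equation}\label{comp}
\EE|X^\flat(E)-X^\flat(F)|^2\lesssim b\,\|h_E^\flat-h_F^\flat\|_{L^2(S)}^2=\EE|Y(E)-Y(F)|^2 .
\end{equation}
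Let $\bar h$ be the mean of $h$ on $S$. The $e_k$ have zero normal derivative, so integration by parts gives
\[
Y(E)=\sqrt b\Big(4L\gamma_0\bar h+\int_SV\cdot dDh\Big),\qquad V=\sum_{k\ne0}\gamma_k\,e^{-\lambda_k/L^4}\lambda_k^{-1}\nabla e_k .
\]
Since $\|e_k\|_\infty\lesssim1/L$, we have
\[
\EE|V(x')|^2\lesssim\sum_{k\ne0}|k|^{-2}e^{-c|k|^2/L^6}\lesssim b .
\]
Hence $\EE\|V\|_2\lesssim L\sqrt b$ and, by (G2), $\EE\|V\|_\infty\lesssim b$.

For $\varepsilon\in\{2^i\delta:i\ge0\}\cap(0,2]$ and an integer $t\in[-2L,2L]$, let $\mathcal C_{\varepsilon,t}$ be the class of sets in Case 2 with $\Ex\le\varepsilon L^2$ and $t\le\bar h_E<t+1$. Empty classes are discarded. Subtracting the centered variable $4L\sqrt b\,\gamma_0t$ from $Y$ does not change the expected supremum. So (G3), \eqref{comp} and \eqref{g2} give
\[
\EE\sup_{\mathcal C_{\varepsilon,t}}X^\flat\lesssim\sqrt b\,L+b\sqrt\varepsilon\,L^2+b^{3/2}\varepsilon L^2\lesssim\Lambda\,\varepsilon L^2 .
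\]
The last step uses $\varepsilon\ge\delta$, $b\,\delta^{-1/2}=\Lambda$ and $b^2\le n$.

By Lemma \ref{metric}, the variables $X^\flat(E)/(\varepsilon L^2)$ have bounded variances. There are $O(L\log n)$ classes. By (G1), the variable
\[
\mathcal M=\max_{\varepsilon,t}\ \frac1{\varepsilon L^2}\Big(\sup_{\mathcal C_{\varepsilon,t}}X^\flat\Big)_+
\]
satisfies $\EE\mathcal M\lesssim\Lambda+\sqrt b\lesssim\Lambda$. Every set in Case 2 lies in a class with $\varepsilon L^2\le\delta L^2+2\Ex\lesssim\NN(1_E)$. Thus $X^\flat(E)\lesssim\mathcal M\,\NN(1_E)$.

Together with \eqref{flat} and Case 1, this proves \eqref{goal} with $\Gamma=C(\mathcal M+G\delta^{-1/2})$.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{s5}

Put $r_j=L^{-j}$, and let $J$ be the largest integer with $r_J\ge L^{13}T^{-1/2}$. Then
\begin{equation}\label{J}
\delta J\le1,\qquad a\le r_{J+1}\le L^{13}a .
\end{equation}
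Put $\tau=(A+10)n$. Given a smooth $f$, define
\[
u_{J+2}=\varphi_a*f,\qquad u_j=\varphi_{r_j}*u_{j+1}\quad(1\le j\le J+1),\qquad p_j=\|\nabla u_j\|_1 .
\]
Then $p_1\le\dots\le p_{J+2}\le\|\nabla f\|_1$, and
\begin{equation}\label{dec}
\langle\xi*\varphi_a,f\rangle=\langle\xi,u_2\rangle+\sum_{j=2}^J\langle\xi,u_{j+1}-u_j\rangle+\langle\xi,u_{J+2}-u_{J+1}\rangle .
\end{equation}
The exceptional events below do not depend on $f$.

\smallskip
\noindent{\bf Step 1. The two end terms.} Let $K^0=\nabla\Delta^{-1}(\varphi_{r_2}-1)$ on $\TT^3$, and let $K^1=K_{a,r_{J+1}}$. Since $\xi$ has mass zero, the first and last terms in \eqref{dec} equal
\[
-\int(\xi*K^0)\cdot\nabla u_3\qquad\text{and}\qquad-\int(\xi*K^1)\cdot\nabla f .
\]
The Fourier series of $K^0$ gives $\|K^0\|_H^2\lesssim b$ and $\|K^0\|_\infty\lesssim L^4$. By \eqref{transfer}--\eqref{Kfour} and \eqref{J}, we have $\|K^1\|_H^2\lesssim b$ and $\|K^1\|_{*,0}\lesssim1/a$. Also $\|\varphi_a\|_H\lesssim1/a$ and $\|\varphi_a\|_{*,0}\lesssim a^{-2}$.

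Apply \eqref{bern} to the translates of these kernels by the points of a grid of spacing $T^{-3}$. Outside an event of probability $O(T^9e^{-\tau})$, we have at all grid points
\begin{equation}\label{ends}
|\xi*K^0|+|\xi*K^1|\lesssim\Lambda,\qquad|\xi*\varphi_a|\lesssim\sqrt{T/\log n}.
\end{equation}
If $|\xi|(\TT^3)\le2\sqrt T$, these fields have gradients $O(\sqrt T a^{-4})=O(T^{5/2})$. So \eqref{ends} holds everywhere. This proves the bound on $\|\xi*\varphi_a\|_\infty$, and shows that the two end terms are $O(\Lambda\|\nabla f\|_1)$.

\smallskip
\noindent{\bf Step 2. A local inequality.} Fix $2\le j\le J$, and write $r=r_j$ and $s=r_{j-1}=Lr$. Put $v_j=\xi*K_{r/L,r}$. Then
\begin{equation}\label{block}
\langle\xi,u_{j+1}-u_j\rangle=-\int v_j\cdot\nabla u_{j+2}.
\end{equation}
Choose a smooth nonnegative partition of unity $(\chi_z)$, indexed by $z\in(\frac s2\ZZ^3)/\ZZ^3$, with $\chi_z$ supported in $B(z,s)$ and $|\nabla\chi_z|\lesssim1/s$. Fix also a $\delta$-net of the unit sphere with $O(n^2)$ points.

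We claim that for each $z$ and each $e$ in the net, with probability at least $1-e^{-\tau}$,
\begin{equation}\label{locineq}
-\int\chi_zv_j\cdot\nabla u\lesssim\Lambda\int_{B(z,4s)}\big((1+\delta)|\nabla u|-e\cdot\nabla u\big)\qquad\text{for all smooth }u.
\end{equation}

To see this, substitute $x=z+rOy$, where the rotation $O$ takes the third basis vector to $e$. Put $\chi(y)=\chi_z(x)$ and $\tilde u(y)=r^2u(x)$. The cutoff $\chi$ is as in Section \ref{s4}, and the integral on the right of \eqref{locineq} is at least $\NN(\tilde u)$. The left side equals $Y_g$ with $g=g_{\tilde u}$, where
\[
g_{\tilde u}(y)=-\int\chi(y_1)\,K(y_1-y)\cdot\nabla\tilde u(y_1)\,dy_1,\qquad
Y_g=\big\langle\xi,\ r^{-2}g\big(O^{-1}(\cdot-z)/r\big)\big\rangle .
\]
By homogeneity, it suffices to bound $Y$ on $\mathcal F=\{g_u:u\in\mathcal U\}$.

The functions in $\mathcal F$ are supported in $B(0,2L)$. By \eqref{bern} and \eqref{transfer}, the hypothesis of Lemma \ref{chain} holds with
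\[
d_2(g,g')=C\|g-g'\|_{\dot H},\qquad d_1(g,g')=CL^{-12}\|g-g'\|_\infty .
\]
For $d_1$ we used $L/(r\sqrt T)\le L^{-12}$. Since $\Xi(g_u)=X(u)$, Proposition \ref{local} bounds the first two terms in Lemma \ref{chain} by $C(\Lambda+\sqrt{\tau b})\lesssim\Lambda$.

For the other two terms, note that $\|\chi\nabla u\|_1\le1/\delta$ on $\mathcal U$. Hence $\|g_u\|_{C^4}\lesssim\delta^{-1}L^6\le L^7$. After $B(0,2L)$ is dilated to the unit ball, $\mathcal F$ lies in a ball of $C^4$ of radius $CL^{11}$. The Kolmogorov--Tikhomirov bound \cite{KT} gives
\[
\log N(\mathcal F,\|\cdot\|_\infty,\varepsilon)\lesssim(L^{11}/\varepsilon)^{3/4}.
\]
So the entropy integral for $d_1$ is $O(1/L)$, and $\tau\operatorname{diam}_{d_1}\mathcal F\lesssim\tau L^{-5}\lesssim1$. This proves the claim.

There are at most $T^2$ triples $(j,z,e)$. So, outside an event of total probability at most $T^{-A}$, Step 1 applies and \eqref{locineq} holds for all of them. At the cost of replacing $\delta$ by $2\delta$, the inequality \eqref{locineq} then holds for every unit vector $e$.

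\smallskip
\noindent{\bf Step 3. Summing the excess.} Fix $j$ again. Put $w=\nabla u_{j+2}$ and $\Psi=\varphi_{r_{j-1}}*\varphi_{r_j}*\varphi_{r_{j+1}}$. Then $\Psi*w=\nabla u_{j-1}$, and $\Psi\gtrsim s^{-3}$ on $B(0,5s)$. For $x\in B(z,s)$, it follows that
\[
\Psi*|w|(x)-|\Psi*w(x)|=\min_{|e|=1}\Psi*\big(|w|-e\cdot w\big)(x)\gtrsim s^{-3}\min_{|e|=1}\int_{B(z,4s)}\big(|w|-e\cdot w\big).
\]
The left side has integral $p_{j+2}-p_{j-1}$ over $\TT^3$. Integrate over $B(z,s)$ and sum over $z$. The balls have bounded overlap, so
\[
\sum_z\min_{|e|=1}\int_{B(z,4s)}\big(|w|-e\cdot w\big)\lesssim p_{j+2}-p_{j-1}.
\]
Now apply \eqref{locineq} to $u_{j+2}$, with the minimizing $e$ for each $z$. By \eqref{block},
\[
\langle\xi,u_{j+1}-u_j\rangle\lesssim\Lambda\big(\delta\,p_{j+2}+p_{j+2}-p_{j-1}\big).
\]
The sum over $j$ is at most $C\Lambda(\delta J+3)\|\nabla f\|_1$, which is $O(\Lambda\|\nabla f\|_1)$ by \eqref{J}. We insert this and Step 1 into \eqref{dec}, and repeat the argument for $-f$. Theorem \ref{key} follows. \qed

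\section{Proof of Theorem \ref{main} and Theorem \ref{gauss}}\label{s6}

\subsection{Proof of Theorem \ref{main}}
\mbox{}

\noindent{\bf Proof of (i).} Here $|\xi|(\TT^3)\le2\sqrt T$ always holds. Let $\rho=\mu*\varphi_a$ with $a=a_T$. By Theorem \ref{key}, with probability at least $1-T^{-A}$, the density $\rho$ satisfies the hypotheses of Lemma \ref{hall} with $w=C_Aa_T$. Since $W_\infty(\mu,\rho m)\le8a_T$, the assertion follows.

\smallskip
\noindent{\bf Proof of (ii).} Put $R=\lfloor T^{1/100}\rfloor$ and $W=W_\infty(\mu,m)$. If $g\in\mathcal P_R$ and $\|\nabla g\|_1\le1$, then $|\hat g(k)|\le1/|k|$. Hence $\|\nabla^2g\|_\infty\lesssim R^4$. Expand $g$ to second order along an optimal coupling, at the point with law $m$. This gives
\begin{equation}\label{dual}
\Phi_R(\xi)\le\sqrt T\,(W+CR^4W^2).
\end{equation}
Since $R^4a_T\to0$, it is enough to show that $\PP(\Phi_R(\xi)\le t)\le T^{-1/20}$ for $t=c'\Lambda$ with a small constant $c'$.

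Give $\mathcal P_R$ the $L^2$ norm, and let $\Pi$ be the projection onto it. Its dimension is $d_R\lesssim T^{0.03}$, and $\Phi_R$ is $\sqrt{d_R}$-Lipschitz on it. Condition as in (H-2), and also on $\nu_0$. Then
\[
\Pi\xi=y+\sum_{i=1}^IY_i,\qquad Y_i=T^{-1/2}\Pi\nu_i ,
\]
where $y$ is fixed and $\|Y_i\|_2\le2\sqrt{d_R/T}$. By translation invariance, the $Y_i$ are centered and
\begin{equation}\label{covlow}
\sum_{i=1}^I\EE\langle Y_i,g\rangle^2=\frac1T\sum_{i=1}^I\sum_k\EE|\hat\nu_i(k)|^2|\hat g(k)|^2\ge C_0^{-2}\,\EE\langle Z_R,g\rangle^2,\qquad g\in\mathcal P_R .
\end{equation}

Let $G_i$ be independent centered Gaussian vectors with the same covariances as the $Y_i$. Put $F=\psi(\Phi_R(y+\cdot))$, where $\psi(s)=\min\{1,(t+1-s)_+\}$. Convolve $F$ with a Gaussian of covariance $\sigma^2\mathrm{Id}$. This changes $F$ by at most $\sigma d_R$, and the third directional derivatives of the result are $O(\sigma^{-3})$. Lindeberg's method of replacing the $Y_i$ by the $G_i$ one at a time gives, with $\sigma=T^{-1/8}$,
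\[
\Big|\EE F\Big(\sum Y_i\Big)-\EE F\Big(\sum G_i\Big)\Big|\lesssim\sigma d_R+\sigma^{-3}T(d_R/T)^{3/2}\lesssim T^{-0.08}.
\]

By \eqref{covlow}, $\sum G_i$ has the law of $Z_R/C_0$ plus an independent vector. Anderson's inequality \cite{And} says that translating a symmetric convex set does not increase its measure under a centered Gaussian law. Hence
\[
\EE F\Big(\sum G_i\Big)\le\PP\big(\Phi_R(Z_R)\le C_0(t+1)\big).
\]
If $c'$ is small, Proposition \ref{lower} and (G1) bound this by $2e^{-c\Lambda^2}$. Removing the conditioning, we obtain
\[
\PP(\Phi_R(\xi)\le t)\le2e^{-c\Lambda^2}+CT^{-0.08}+C_0/T\le T^{-1/20}. \qed
\]

\subsection{Proof of Theorem \ref{gauss}}
By the coarea formula and approximation, the supremum in the theorem equals
\[
\Gamma_R=\sup\{\langle Z_R,f\rangle:\ f\in C^\infty(\TT^3),\ \|\nabla f\|_1\le1\}.
\]
Since $\Gamma_R\ge\Phi_R(Z_R)$, the lower bound is Proposition \ref{lower}.

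For the upper bound, take $T=R^8$ and $\xi=Z_Rm$, which satisfies (H-1) with $C_0=1$. We have $\EE\|Z_R\|_\infty\lesssim R^3$, so $\|Z_R\|_\infty\le R^{7/2}\le\sqrt T$ with probability tending to one. On this event, with $a=a_T$,
\[
|\langle Z_R,f-\varphi_a*f\rangle|\le8aR^{7/2}\|\nabla f\|_1=o(1)\|\nabla f\|_1 .
\]
Theorem \ref{key} then gives $\Gamma_R\lesssim\Lambda$ with probability tending to one. By \eqref{sob} and (G1), the same bound holds for $\EE\Gamma_R$. \qed

\section{Applications}\label{s7}

We verify (H-1) and (H-2) for the two models in Corollary \ref{cor}. The corollary then follows from Theorem \ref{main}, since $W_\infty\le1$ on $\TT^3$.

The radial majorant of $|f|$ about $z$ is a superposition of indicators of balls centered at $z$. The integral of their radii is $\|f\|_{*,z}$. Consequently,
\begin{equation}\label{star}
\|f\|_3\lesssim\|f\|_{*,z},\qquad\text{and}\qquad\int|f|\,d\nu\lesssim\|f\|_{*,z}\quad\text{if }\nu(B(z,s))\lesssim s\text{ for all }s>0.
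\end{equation}

\subsection{The Cauchy process and subordinate Brownian motions}
Let $X$ be as in Corollary \ref{cor}(a). It is a symmetric L\'evy process on $\TT^3$ with exponent $\psi(k)=\Theta(4\pi^2|k|^2)\asymp|k|$. The law of $W_\infty(\mu_T,m)$ does not depend on the starting point, so we may take $X_0$ uniform. Constants may now depend on $\Theta$.

For (H-1) we use the Feynman--Kac method for Bernstein inequalities, as in \cite{Lez,GGW}. Put $V=T^{-1/2}(f-\int f\,dm)$. Then
\[
\EE\exp\langle\xi,f\rangle=\EE\exp\int_0^TV(X_t)\,dt\le e^{T\lambda(V)},\qquad
\lambda(V)=\sup_{\|g\|_2=1}\Big(\int Vg^2-\sum_k\psi(k)|\hat g(k)|^2\Big).
\]
Write $g=\hat g(0)+g_0$ and $s^2=\sum|k||\hat g(k)|^2$. Since $V$ has mean zero, \eqref{sob} gives
\[
\int Vg^2=2\hat g(0)\int Vg_0+\int Vg_0^2\le2\|V\|_H\,s+C\|V\|_3\,s^2 .
\]
Suppose that $\|f\|_{*,z}\le\sqrt T/C_0$, with $C_0$ large. Then $\|V\|_3$ is small by \eqref{star}, and the last term is absorbed by half of $\sum\psi(k)|\hat g(k)|^2$. Hence $\lambda(V)\lesssim\|V\|_H^2=\|f\|_H^2/T$, which is (H-1).

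For (H-2), let $\mathfrak n\ne0$ be the L\'evy measure of the subordinator, and let $q_t$ be the heat kernel of $\TT^3$. The jump density $\int q_t(x)\,\mathfrak n(dt)$ of $X$ is bounded below by a constant $\beta>0$. So $X$ is the sum of two independent processes. One is a compound Poisson process of rate $\beta$ with uniform jumps. The other is a symmetric L\'evy process with exponent $\psi(k)-\beta\ge0$ for $k\ne0$.

Condition on the Poisson times. The pieces of the path between consecutive times are then independent, and each starts at a uniform point. By Chebyshev's inequality, with probability $1-O(1/T)$, at least $cT$ complete pieces in $[0,T]$ have duration in $[1,2]$. Let $\nu_1,\dots,\nu_I$ be their occupation measures, and let $\nu_0$ be the occupation measure of the rest. For $i\ge1$ and $k\ne0$,
\[
\EE|\hat\nu_i(k)|^2\ge\int_0^1\!\!\int_0^1e^{-\psi(k)|t-t'|}\,dt\,dt'\gtrsim|k|^{-1}.
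\]
This is (H-2).

\subsection{Random segments}
Let $\nu_i$ be the length measure on $\{U_i+t\omega_i:0\le t\le1\}$, where the $U_i\in\TT^3$ and $\omega_i\in\mathbb S^2$ are independent and uniform. Then $\mu_T=T^{-1}\sum_{i=1}^T\nu_i$, and
\[
\EE|\hat\nu_i(k)|^2=\int_0^1\Big(\frac{\sin\pi|k|t}{\pi|k|t}\Big)^2dt\asymp|k|^{-1},\qquad k\ne0 .
\]
So (H-2) holds with $\nu_0=0$ and no conditioning.

The variables $y_i=T^{-1/2}\langle\nu_i-m,f\rangle$ are independent and centered, with $\EE y_i^2\lesssim\|f\|_H^2/T$. Since $\nu_i(B(z,s))\lesssim s$, the bound \eqref{star} gives $|y_i|\le1$ when $\|f\|_{*,z}\le\sqrt T/C_0$ and $C_0$ is large. Then $\EE e^{y_i}\le\exp(\EE y_i^2)$, and taking the product over $i$ gives (H-1).

\end{document}
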